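\documentclass[12pt]{amsart}

\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ \ }
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\ord}{{\rm ord}}

\begin{document}

\title[Cubic hypersurfaces with conjugate singular points]
{Rational points on cubic hypersurfaces with conjugate singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coray showed that a cubic threefold over a field of characteristic zero has a
rational point if the number of its singular points is finite and prime to
three. We prove the same for cubic fourfolds. In arbitrary dimension and over
any field, we show that a cubic has a rational point if it has a separable
singular point whose degree is prime to three and at most eleven. We also
determine the degrees $n\leq 11$ for which the term $x^{n-3}$ can always be
removed from an equation by a rational Tschirnhaus transformation.
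\end{abstract}

\maketitle

{\bf Introduction}

\

The conjecture of Cassels and Swinnerton-Dyer, as formulated by Coray
\cite{C1}, asserts that a cubic hypersurface over a field $K$ has a $K$-point
as soon as it has a point over an extension of degree prime to three. Coray
reduced the case of smooth surfaces to points of degree $4$ and $10$, and Voisin
\cite{Vo} eliminated degree $10$. Alexeev and Schreieder \cite{AS} recently
settled degree $4$, and with it the conjecture for surfaces. In higher dimension
the conjecture is open; some reductions are given in \cite{M}.

Singular points are a natural source of points of degree prime to three. In his
work on the theorems of Hermite and Joubert, Coray \cite{C2} proved that a cubic
threefold in characteristic zero with exactly $d$ singular points has a rational
point if $3\nmid d$. In arbitrary dimension, a singular point of degree $1$ or
$2$ obviously gives a rational point, and one of degree $4$ does so by
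\cite{AS}. Three conjugate singular points do not suffice, but over a number
field they imply the Hasse principle, by a theorem of Colliot-Th\'el\`ene and
Salberger \cite{CS}.

In this paper we extend Coray's theorem to dimension four
(Theorem \ref{four}): {\it a cubic fourfold over a field of characteristic zero
has a rational point if the number of its geometric singular points is finite
and prime to three.} Such a fourfold is then unirational, unless it is a cone.

We also obtain a result with no condition on the dimension or on the
characteristic (Theorem \ref{main}): {\it a cubic hypersurface with a singular
point over a separable extension of degree $7$, $8$, $10$ or $11$ has a rational
point.}

An example of such a cubic is given by the third coefficient of the
characteristic polynomial on a field extension. In section \ref{tsch} we deduce
that, for $3\leq n\leq 11$, this coefficient can be made zero in every extension
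of degree $n$ and characteristic zero exactly when $n\neq 3,9$. For $n=10$ this
contrasts with Reichstein's theorem \cite{R} that the first and third
coefficients cannot in general be made zero together.

The proofs use a construction which goes back to Cassels
(\cite{C1}, Prop.\ 3.1): one passes a rational normal curve through a point of
degree $n$ and takes the residual intersection with the cubic. This has degree
$2n-3$, or $n-3$ if the point is singular. Combined with \cite{AS}, it already
settles a singular point of degree $7$. We show that both degrees can be lowered
by three (Theorem \ref{desc}). To do so we let the curve pass also through the
vertices of a triangle which is inscribed in a plane section of the cubic and
circumscribed about a conic. Finding this triangle only requires solving a
quadratic equation. This step is a counterpart of the first proof in \cite{AS},
which uses the two common isotropic three-spaces of three alternating forms on
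$K^6$.

We do not prove the conjecture of Cassels and Swinnerton-Dyer itself. The first
cases which our method leaves open in arbitrary dimension are a smooth point of
degree $7$ and a singular point of degree $13$.

\section{Cubic forms and their zeros}

\subsection{}
Let $F$ be a cubic form on a finite dimensional vector space $V$ over a field
$K$. A zero of $F$ over an extension $L$ of $K$ is a nonzero vector
$p\in V\otimes_K L$ with $F(p)=0$. It is singular if all partial derivatives of
$F$ vanish in $p$ as well. We call $F$ isotropic over $L$ if it has a zero over
$L$, and anisotropic otherwise.

We write $V[t]$ for the polynomials with coefficients in $V$, and
$V[t]_{\leq e}$ for those of degree at most $e$. If $F$ is anisotropic over $K$,
a look at the leading coefficient shows that
$$
\deg F(x)=3\deg x\qquad\mbox{for all nonzero }x\in V[t].
$$
The following lemma is classical (cf.\ \cite{C1}, Prop.\ 2.2).

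\subsection{Lemma.}\label{quad}
If $F$ is isotropic over a quadratic extension of $K$, then it is isotropic over
$K$.

\pf
Assume that $F$ is anisotropic over $K$ and let $v_0+\theta v_1$, with
$v_i\in V$, be a zero over $K(\theta)$. Then $v_0$ and $v_1$ are linearly
independent. The cubic polynomial $F(v_0+tv_1)$ is divisible by the minimal
polynomial of $\theta$, so it has a root $s\in K$. Now $v_0+sv_1$ is a zero over
$K$, a contradiction.
\qed

\subsection{}
The next lemma describes the residual intersection with a parametrized curve. It
allows the parametrization to have base points.

\subsection{Lemma.}\label{resid}
Let $F$ be anisotropic over $K$, let $x\in V[t]_{\leq e}$ be nonzero and let
$P\in K[t]$ be a divisor of $F(x)$ with $3\nmid\deg P$. Assume that $F$ is
isotropic over $K[t]/(\pi)$ for each irreducible factor $\pi$ of $P$ with
$3\nmid \deg\pi$. Then $F$ is isotropic over an extension of $K$ whose degree is
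prime to three and at most $3e-\deg P$.

\pf
The polynomial $R:=F(x)/P$ is nonzero. Its degree $3\deg x-\deg P$ is prime to
three and at most $3e-\deg P$. Hence $R$ has an irreducible factor $\pi$ such
that both $\deg\pi$ and $\ord_\pi R$ are prime to three. It suffices to show
that $F$ is isotropic over $K[t]/(\pi)$.

If $\pi$ divides $P$, this holds by assumption. Otherwise write $x=\pi^jy$,
where $y\in V[t]$ is nonzero modulo $\pi$. Then
$$
\ord_\pi R=\ord_\pi F(x)=3j+\ord_\pi F(y),
$$
so $\ord_\pi F(y)>0$. Thus the class of $y$ is a zero over $K[t]/(\pi)$.
\qed

\section{Triangles inscribed in a plane cubic}

\subsection{}\label{defD}
For a polynomial $h$ in one variable we define
$$
D_h(t):=\frac{h(u)-h(t)}{u-t},
$$
which we view as a polynomial in $t$ whose coefficients are polynomials in $u$.
If $h$ is monic of degree $n$, the coefficient of $t^i$ is monic of degree
$n-1-i$. Hence these coefficients are a basis of $K[u]_{\leq n-1}$.

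In the plane $\PP(K[u]_{\leq 2})$, the lines $\{q:\,q(s)=0\}$ are tangent to the
conic of squares (in characteristic different from two). If $h$ is a cubic with
distinct roots $s_1,s_2,s_3$, the three corresponding tangents form a triangle
with vertices $D_h(s_i)=h(u)/(u-s_i)$. These are the triangles of Poncelet's
theorem. Such a triangle is inscribed in a plane cubic $\Phi=0$ exactly when
$h(t)$ divides $\Phi(D_h(t))$.

To find one, we first rewrite $\Phi$ as an alternating form. The lemma below is
a special case of the classical Wronskian isomorphism.

\subsection{Lemma.}\label{wron}
Let $\Phi$ be a cubic form on $K[u]_{\leq 2}$. There are a linear form $\ell$
and an alternating bilinear form $\omega$ on $W:=K[u]_{\leq 4}$ such that
$$
\Phi(q)=(\ell\wedge\omega)(q,\,uq,\,u^2q),
$$
as polynomials in the coefficients of $q$.

\pf
For $q=a+bu+cu^2$, the coordinates of $q$, $uq$ and $u^2q$ are the rows of
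$$
\left(\begin{array}{ccccc}
a&b&c&0&0\\ 0&a&b&c&0\\ 0&0&a&b&c
\end{array}\right).
$$
The ten maximal minors of this matrix are
$$
a^3,\quad a^2b,\quad a^2c,\quad ab^2-a^2c,\quad abc,\quad ac^2,\quad
b^3-2abc,\quad b^2c-ac^2,\quad bc^2,\quad c^3.
$$
They are a $\ZZ$-basis of the cubic forms in $a,b,c$. Hence
$\Phi(q)=\beta(q,uq,u^2q)$ for some $\beta\in\wedge^3W^*$.

The form $(\ell,\ell')\mapsto \ell\wedge\ell'\wedge\beta\in\wedge^5W^*\cong K$
is alternating on the five dimensional space $W^*$, so its radical contains some
$\ell\neq 0$. Then $\ell\wedge\beta=0$, and therefore $\beta=\ell\wedge\omega$
for some $\omega\in\wedge^2W^*$.
\qed

\subsection{Proposition.}\label{tri}
Let $\Phi$ be a cubic form on $K[u]_{\leq 2}$ which is anisotropic over $K$.
There are an extension $K'/K$ of degree at most two and a monic irreducible cubic
polynomial $h\in K'[t]$ such that $h(t)$ divides $\Phi(D_h(t))$.

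\pf
Let $\beta=\ell\wedge\omega$ be as in Lemma \ref{wron}. On the four dimensional
space of polynomials $h\in K[u]_{\leq 3}$ we consider the homogeneous equations
$$
\ell(h)=0,\qquad \ell(uh)=0,\qquad \omega(h,uh)=0.
$$
Two of them are linear and one is quadratic, so there is a solution $h\neq 0$
over an extension $K'$ of degree at most two. For every $w\in W$ we then have
$$
\beta(w,h,uh)=\ell(w)\,\omega(h,uh)+\ell(h)\,\omega(uh,w)+\ell(uh)\,\omega(w,h)=0.
$$

By Lemma \ref{quad}, $\Phi$ is anisotropic over $K'$. If $\deg h\leq 2$, then
$u^2h$ has degree at most four and $\Phi(h)=\beta(h,uh,u^2h)=0$, which is
impossible. So $\deg h=3$ and we may take $h$ to be monic.

We now compute over the ring $A:=K'[t]/(h(t))$. The element
$q:=D_h(t)\in A[u]_{\leq 2}$ satisfies $(u-t)q=h(u)$. Therefore
$$
\Phi(q)=\beta(q,\;uq-tq,\;u^2q-tuq)=\beta(q,h,uh)=0\qquad(\in A),
$$
that is, $h(t)$ divides $\Phi(D_h(t))$. Finally, a root $s\in K'$ of $h$ would
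give the zero $D_h(s)$ of $\Phi$ over $K'$. Thus $h$ is irreducible.
\qed

\subsection{Example.}
For the diagonal form $\Phi(a+bu+cu^2)=\lambda a^3+\mu b^3+\nu c^3$ one can take
for $\ell$ the coefficient of $u^2$. The two linear equations give
$h=u^3-\kappa$, and the quadratic equation is
$\lambda\kappa^2+\mu\kappa+\nu=0$. In fact
$$
\Phi(D_h(t))=\Phi(t^2+tu+u^2)=\lambda t^6+\mu t^3+\nu,
$$
which is divisible by $t^3-\kappa$ for such a $\kappa$.

\section{Rational curves through a closed point}

\subsection{Notation.}\label{nota}
Let $L=K(\theta)$ be an extension of degree $n$, let $g\in K[t]$ be the minimal
polynomial of $\theta$ and let $p$ be a zero of $F$ over $L$. We write
$$
p=v(\theta),\qquad v(t)=v_0+v_1t+\ldots+v_{n-1}t^{n-1}\quad(\in V[t]),
$$
and we denote by $r$ the dimension of the span of the $v_i$. Thus $r\leq n$ and
$r\leq\dim V$. We put
$$
m:=\left\{\begin{array}{ll}
2&\mbox{if $p$ is singular and $L/K$ is separable},\\
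1&\mbox{otherwise}.
\end{array}\right.
$$

\subsection{Lemma.}\label{contact}
Let $K'$ be an extension of $K$ and let $x\in(V\otimes K')[t]$. If
$x\equiv av$ modulo $g$ for some $a\in K'[t]$, then $g^m$ divides $F(x)$.

\pf
We have $F(x)\equiv a^3F(v)\equiv 0$ modulo $g$, which settles the case $m=1$.

If $m=2$, the roots $\theta_i$ of $g$ in an algebraic closure of $K'$ are
distinct. Each $x(\theta_i)$ is a multiple, possibly zero, of the singular zero
$v(\theta_i)$. Hence $F$ and its partial derivatives vanish in $x(\theta_i)$, and
$(t-\theta_i)^2$ divides $F(x)$ for each $i$.
\qed

\subsection{Theorem.}\label{desc}
With the notation of \ref{nota}, assume that $F$ is anisotropic over $K$, that
$n\geq 4$ and that $3\nmid n$. Let $k:=\max(2,\lceil n/r\rceil)$. Then there are
fields $K\subset K'\subset M$ such that $F$ is isotropic over $M$ and
$$
[K':K]\leq 2,\qquad 3\nmid[M:K'],\qquad [M:K']\leq (3-m)n-3k.
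$$

\pf
We replace $V$ by the span of the $v_i$, so $\dim V=r$. A singular zero remains
singular for the restricted form.

Assume first that $r<n$, so $k=\lceil n/r\rceil$. Let $e:=n-k$ and consider the
$K$-linear map
$$
V[t]_{\leq e}\longrightarrow (V\otimes L)/Lp,\qquad x\longmapsto x(\theta).
$$
As $r(k-1)<n$, we have $r(e+1)=rn-r(k-1)>n(r-1)$. Hence the kernel contains some
$x\neq 0$, and $g^m$ divides $F(x)$ by Lemma \ref{contact}. Now Lemma
\ref{resid}, with $P=g^m$, gives the result with $K'=K$.

Assume next that $r=n$, so $k=2$ and the $v_i$ are a basis of $V$. The
coefficients of $D_g(t)$ are a basis of $K[u]_{\leq n-1}$, see \ref{defD}. Thus
we can identify
$$
V=K[u]_{\leq n-1}\qquad\mbox{in such a way that}\qquad v(t)=D_g(t).
$$
Let $\Phi$ be the restriction of $F$ to the subspace $K[u]_{\leq 2}$, and let
$K'$ and $h$ be as in Proposition \ref{tri}. By Lemma \ref{quad}, $F$ is
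anisotropic over $K'$. The curve we use is the B\'ezoutian of $g$ and $h$:
$$
x(t):=\frac{g(u)h(t)-h(u)g(t)}{u-t}=h(t)D_g(t)-g(t)D_h(t).
$$
Since $\deg h=3<n$, the first expression shows that $x$ is nonzero and has degree
at most $n-1$ both in $u$ and in $t$. So $x\in(V\otimes K')[t]_{\leq n-1}$. The
second expression shows that
$$
x\equiv hv\pmod g,\qquad x\equiv -gD_h\pmod h.
$$
Hence $g^m$ divides $F(x)$ by Lemma \ref{contact}, and $h$ divides $F(x)$ by
Proposition \ref{tri}.

If $\pi$ is an irreducible factor of $g$ over $K'$, the field $K'[t]/(\pi)$ is an
extension of $L$ of degree at most two. So $F$ is isotropic over this field, and
$\deg\pi$ is prime to three. In particular the irreducible cubic $h$ is coprime
to $g$, and therefore $P:=g^mh$ divides $F(x)$. Lemma \ref{resid}, applied over
$K'$, now gives an extension $M/K'$ of degree prime to three and at most
$$
3(n-1)-(mn+3)=(3-m)n-6
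$$
over which $F$ is isotropic.
\qed

\section{Singular points of degree at most eleven}

\subsection{}
The zero over $M$ which is provided by Theorem \ref{desc} need not be singular.
So we must first dispose of arbitrary zeros of small degree. The case of degree
four in the next lemma is due to Alexeev and Schreieder \cite{AS}.

\subsection{Lemma.}\label{small}
If $F$ is isotropic over an extension $L/K$ of degree $1$, $2$, $4$ or $5$, then
it is isotropic over $K$.

\pf
Assume that $F$ is anisotropic over $K$. By Lemma \ref{quad} it remains so over
any tower of quadratic extensions. If $[L:K]=4$, then $L/K$ therefore has no
proper intermediate field, so it is simple. Theorem \ref{desc} gives
$[M:K']\leq 2\cdot 4-6=2$, which contradicts Lemma \ref{quad}. This proves the
case of degree four, over all fields.

If $[L:K]=5$, the extension is simple and Theorem \ref{desc} gives
$[M:K']\in\{1,2,4\}$. Hence $F$ is isotropic over $K'$, which again contradicts
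Lemma \ref{quad}.
\qed

\subsection{Theorem.}\label{main}
Let $F$ be a cubic form in any number of variables over any field $K$. If $F$ has
a singular zero over a separable extension of degree $n\leq 11$ with $3\nmid n$,
then $F$ has a zero over $K$.

If $F$ has at most six variables, the same holds for $n=13$ and $n=14$.

\pf
By Lemma \ref{small} we may assume that $n\geq 7$. A separable extension is
simple. So if $F$ were anisotropic over $K$, Theorem \ref{desc} would apply with
$m=2$. We always have $k\geq 2$, and $k\geq 3$ if $n\geq 13$ and $r\leq 6$. This
gives the following bounds:
$$
\begin{array}{c|cccccc}
n&7&8&10&11&13&14\\ \hline
[M:K']\leq&1&2&4&5&4&5
\end{array}
$$
As $[M:K']$ is prime to three, $F$ is isotropic over $K'$ by Lemma \ref{small},
and then over $K$ by Lemma \ref{quad}. This is a contradiction.
\qed

\subsection{Remark.}
The theorem also applies to smooth cubics, by restriction. A cubic hypersurface
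has a $K$-point if some linear subspace defined over $K$ is tangent to it in a
separable closed point of degree $7$, $8$, $10$ or $11$.

\section{Cubic fourfolds}

\subsection{The spectral bound.}\label{spec}
To bound the number of singular points of a cubic fourfold we use Varchenko's
theorem. The spectrum of an isolated complex hypersurface singularity in $N$
variables, with Milnor number $\mu$, consists of $\mu$ rational numbers counted
with multiplicity. We normalize it so that it is symmetric about $N/2$.

Let $X\subset\PP^N_\CC$ be a hypersurface of degree $\delta$ with isolated
singularities and let $I$ be an open interval of length one. By \cite{Va}, the
singular points of $X$ together have at most as many spectral numbers in $I$ as
the singularity $z_1^\delta+\ldots+z_N^\delta$. For $\delta=3$ and $N=5$ the
spectrum of the latter is:
$$
\begin{array}{c|cccccc}
\mbox{spectral number}&5/3&2&7/3&8/3&3&10/3\\ \hline
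\mbox{multiplicity}&1&5&10&10&5&1
\end{array}
$$
The resulting bound is well known for nodes. We need it for all isolated
singularities.

\subsection{Lemma.}\label{fifteen}
A cubic fourfold with isolated singularities over an algebraically closed field
of characteristic zero has at most $15$ singular points.

\pf
We may assume that the field is $\CC$. By \ref{spec}, no singular point has a
spectral number smaller than $5/3$. By symmetry, each one then has a spectral
number in $[5/3,5/2]$. The interval $(8/5,13/5)$ contains $[5/3,5/2]$ and it
contains $16$ numbers from the table. So there are at most $16$ singular points.

If there are $16$, each has exactly one spectral number which is at most $5/2$,
and thus has $\mu\leq 2$. It is then of type $A_1$, with spectrum $\{5/2\}$, or
of type $A_2$, with spectrum $\{7/3,8/3\}$. This gives $16$ spectral numbers in
$(5/3,8/3)$, where the table allows only $15$.
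\qed

\subsection{Unirationality.}\label{kol}
We will use the following result of Koll\'ar (\cite{Ko}, Theorem 2). Over a
perfect field, a geometrically integral cubic hypersurface of dimension at least
two which is not a cone is unirational if it has a rational point.

\subsection{Theorem.}\label{four}
Let $K$ be a field of characteristic zero and let $X\subset\PP^5_K$ be a cubic
fourfold with exactly $d$ singular points over $\overline{K}$. If $3\nmid d$, then
$X$ has a $K$-point. If moreover $X$ is not a cone, it is unirational over $K$.

\pf
The Galois group of $K$ has an orbit on the singular points whose length $n$ is
prime to three, and $n\leq 15$ by Lemma \ref{fifteen}. Thus the equation of $X$
has a singular zero over a separable extension of degree
$$
n\in\{1,\,2,\,4,\,5,\,7,\,8,\,10,\,11,\,13,\,14\}.
$$
All these degrees are covered by Theorem \ref{main}. Since the singularities of
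$X$ are isolated, $X$ is geometrically integral, and the last statement follows
from \ref{kol}.
\qed

\subsection{Example.}
The condition $3\nmid d$ cannot be dropped. Let $N(x_0,x_1,x_2)$ be the norm form
of a cubic number field and let $K=\QQ(a,b,s)$. The cubic fourfold
$$
N(x_0,x_1,x_2)+s\,(y_0^3+ay_1^3+by_2^3)=0
$$
has three singular points, the vertices of the triangle $N=0$ in the plane
$y_0=y_1=y_2=0$. Both ternary forms are anisotropic over $\QQ(a,b)$, so the
$s$-adic valuation shows that the fourfold has no $K$-point.

\subsection{Corollary.}
Let $X\subset\PP(V)$ be an integral complex cubic hypersurface of dimension at
least two which is not a cone, and let $G\subset GL(V)$ be a finite group which
preserves $X$. Assume that one of the following holds:
\begin{enumerate}
\item $G$ has an orbit of singular points of length $n\leq 11$ with $3\nmid n$;
\item $X$ is a fourfold and the number of its singular points is finite and prime
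to three.
\end{enumerate}
Then there is a dominant $G$-equivariant rational map from a linear
representation of $G$ to $X$.

\pf
By a theorem of Duncan and Reichstein (\cite{DR}, Theorem 1.1), such a map exists
if, for every field $K\supset\CC$ and every $G$-torsor over $K$, the twist of $X$
by this torsor is unirational over $K$. By Hilbert's Theorem 90, the twist is a
cubic hypersurface in a projective space over $K$. In the first case its singular
locus contains the twist of the orbit, which is \'etale of degree $n$, and hence a
point of degree at most $11$ and prime to three. So Theorem \ref{main} and
\ref{kol} apply. In the second case Theorem \ref{four} applies.
\qed

\section{Tschirnhaus transformations}\label{tsch}

\subsection{}\label{sig}
Let $L/K$ be an extension of degree $n\geq 3$ in characteristic zero. We write the
characteristic polynomial of $a\in L$ as
$$
x^n-\sigma_1(a)x^{n-1}+\sigma_2(a)x^{n-2}-\sigma_3(a)x^{n-3}+\ldots.
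$$
Then $\sigma_3$ is a cubic form on the $K$-vector space $L$. On
$L\otimes\overline{K}\cong\overline{K}^n$ it is the third elementary symmetric
function of the coordinates $z_i$, and
$$
\partial\sigma_3/\partial z_i=\sigma_2-z_i(\sigma_1-z_i).
$$
The sum of these derivatives is $(n-2)\sigma_2$. So in a singular zero we have
$\sigma_2=0$ and $z_i\in\{0,\sigma_1\}$ for all $i$, which forces exactly one
$z_i$ to be nonzero.

Hence the singular points of the hypersurface $Y:=\{\sigma_3=0\}\subset\PP(L)$
are the $n$ coordinate points. They are double points, and together they form a
closed point with residue field $L$. For $n\geq 4$ it follows that $Y$ is
geometrically integral and is not a cone.

\subsection{Theorem.}
Let $3\leq n\leq 11$. Every field extension of degree $n$ in characteristic zero
has a generator whose minimal polynomial has no term $x^{n-3}$ if and only if
$n\neq 3,\,9$.

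\pf
Let $3\nmid n$. By \ref{sig} and Theorem \ref{main}, $Y$ has a $K$-point, so its
$K$-points are Zariski dense by \ref{kol}. The elements which do not generate $L$
lie in finitely many proper subspaces, and these do not cover $Y$. Thus some
generator $a$ has $\sigma_3(a)=0$. For $n=6$, Joubert's theorem gives a generator
with $\sigma_1(a)=\sigma_3(a)=0$, see \cite{C2} or \cite{Kr}.

For $n=3$ the form $\sigma_3$ is the norm, which is anisotropic. For $n=9$ we use
a standard valuation argument. Let $L=\CC(y,z)$ and $K=\CC(y^3,z^3)$, with Galois
group $\Gamma\cong(\ZZ/3\ZZ)^2$, and let $a\in L$ be nonzero. After multiplying by
an element of $K$ we may assume that $a$ is a polynomial whose lowest term, in the
lexicographic order, is a monomial $w$ with coefficient one. The group $\Gamma$
acts on $w$ by a character $\chi$. The coefficient of $w^3$ in $\sigma_3(a)$ is the
third elementary symmetric function of the nine values of $\chi$. It equals $84$
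if $\chi$ is trivial and $3$ otherwise. Hence $\sigma_3(a)\neq 0$.
\qed

\begin{thebibliography}{AMR}

\bibitem[AS]{AS} V.\ Alexeev, S.\ Schreieder,
{\it Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces},
eprint arXiv:2609.15930.

\bibitem[CS]{CS} J.-L.\ Colliot-Th\'el\`ene, P.\ Salberger,
{\it Arithmetic on some singular cubic hypersurfaces},
Proc.\ London Math.\ Soc.\ (3) {\bf 58}, 519--549 (1989).

\bibitem[C1]{C1} D.\ F.\ Coray,
{\it Algebraic points on cubic hypersurfaces},
Acta Arith.\ {\bf 30}, 267--296 (1976).

\bibitem[C2]{C2} D.\ F.\ Coray,
{\it Cubic hypersurfaces and a result of Hermite},
Duke Math.\ J.\ {\bf 54}, 657--670 (1987).

\bibitem[DR]{DR} A.\ Duncan, Z.\ Reichstein,
{\it Versality of algebraic group actions and rational points on twisted
varieties}, J.\ Algebraic Geom.\ {\bf 24}, 499--530 (2015).

\bibitem[Ko]{Ko} J.\ Koll\'ar,
{\it Unirationality of cubic hypersurfaces},
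J.\ Inst.\ Math.\ Jussieu {\bf 1}, 467--476 (2002); theorem numbers refer to
eprint math.AG/0005146.

\bibitem[Kr]{Kr} H.\ Kraft,
{\it A result of Hermite and equations of degree 5 and 6},
J.\ Algebra {\bf 297}, 234--253 (2006).

\bibitem[M]{M} Q.\ Ma,
{\it Closed points on cubic hypersurfaces}, eprint arXiv:1908.03139.

\bibitem[R]{R} Z.\ Reichstein,
{\it On a theorem of Hermite and Joubert},
Canad.\ J.\ Math.\ {\bf 51}, 69--95 (1999).

\bibitem[Va]{Va} A.\ N.\ Varchenko,
{\it On the semicontinuity of the spectrum and an upper bound for the number of
singular points of a projective hypersurface},
Soviet Math.\ Dokl.\ {\bf 27}, 735--739 (1983).

\bibitem[Vo]{Vo} C.\ Voisin,
{\it Rank 2 vector bundles and degrees of points of del Pezzo surfaces}, eprint.

\end{thebibliography}
\end{document}
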